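\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\eq}{\mathsf{equal}}
\newcommand{\child}{\mathsf{child}}
\newcommand{\comp}{\mathsf{compatible}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}

\title{Block Gluing Subshifts of Finite Type\\ without Periodic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subshift is block gluing if any two of its rectangular patterns can be placed
in one configuration as soon as they are a fixed distance apart. In dimensions
one and two, a block gluing subshift of finite type has dense periodic points.
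Whether it must have a periodic point in higher dimension has been an open
question.

We show that the answer is negative in every dimension $d\geq 3$. More
generally, every $d$-dimensional subshift of finite type embeds in a block
gluing subshift of finite type in which no new configuration has two
independent periods. Both the dimension and the number of periods are optimal.
As a consequence, the existence of a periodic point is undecidable for block
gluing subshifts of finite type.
\end{abstract}

\section*{Introduction}

A finite presentation gives a way to enumerate the relations that hold in a
structure. To recognize those that fail, one often looks for a finite model.
This is why a finitely presented residually finite group has a recursive word
problem, and why a subshift of finite type with dense periodic points has a
recursive language.

Jeandel \cite{Jeandel} places groups and subshifts in a common framework, where
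subshifts of finite type are the finitely presented objects and periodic orbits
play the part of finite quotients. The framework explains the decidability
results that come from simplicity or minimality. The conclusion of
\cite{Jeandel} singles out the two results above as being of another kind: they
really depend on the presentation being finite.

One would thus like to know when a finite presentation has finite models. For
subshifts it need not have any \cite{Berger,Robinson}. The classical aperiodic
examples are however very rigid, and in the plane some rigidity is necessary. If
any two rectangular patterns of a two-dimensional subshift of finite type can be
glued at a bounded distance, then its periodic points are dense
\cite{Ward,Lightwood,BPS}. Boyle, Pavlov and Schraudner \cite{BPS} call this
property \emph{block gluing}. The proof cuts out a strip and applies the
pigeonhole principle along it, so it does not extend to dimension three. To our
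knowledge it has remained open since \cite{BPS} whether a block gluing subshift
of finite type of dimension $d\geq3$ must have even one periodic point.

We answer this question by an embedding theorem.

\begin{theorem}\label{thm:main}
Let $d\geq3$, and let $Z$ be a $d$-dimensional subshift of finite type, possibly
empty. From a presentation of $Z$ one can compute a nonempty $d$-dimensional
subshift of finite type $X\supseteq Z$ such that:
\begin{enumerate}
\item $X$ is block gluing with gap $1$, and its language is recursive;
\item no configuration of $X\setminus Z$ has two linearly independent periods.
\end{enumerate}
\end{theorem}

Taking $Z$ empty gives a block gluing subshift of finite type without periodic
points. The statement fails for $d\leq2$. The gap cannot be lowered, since gap
$0$ characterizes full shifts. Finally, one period cannot be avoided
(Fact~\ref{fact:one}).

\vskip 2mm
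The idea is to glue two configurations by inserting between them a \emph{wall}:
a hyperplane that carries an aperiodic tiling. Older walls are allowed to stop
when they meet the new one. The danger is that the local rules also allow a
periodic arrangement of small walls, each of them stopping on another. A
geometric argument reduces this danger to a single shape, the \emph{pinwheel},
which is made of four infinite strips that stop on each other cyclically.

To exclude pinwheels we send a bit around them and flip it once. A wall cannot
forward the bits of all the walls that stop on it, as there are infinitely many.
Instead, each row of the wall forwards a sample of them. We construct a tile set
that forces, in a strip of any width, every source to be forwarded along some
arithmetic progression of rows. The four sides of a pinwheel use coprime moduli,
so that some row makes the full turn.

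\vskip 2mm
Section~\ref{sec:def} contains the definitions. Walls are studied in
Section~\ref{sec:walls} and the sampling tile sets are introduced in
Section~\ref{sec:samplers}; their construction is given in the appendix.
Section~\ref{sec:X} defines $X$ and proves the gluing property, and
Section~\ref{sec:per} deals with periodic points. The proof of
Theorem~\ref{thm:main} uses no outside result.

\subsection*{Related work}

Aperiodicity has been combined with gluing in two ways before. Gangloff and
Sablik \cite{GS} obtain aperiodic subshifts of finite type in the plane by
letting the gap grow linearly with the size of the patterns. Hochman
\cite{Hochman} keeps the gap bounded, and even glues patterns of arbitrary shape
(\emph{strong irreducibility}), but his aperiodic subshift is not of finite type.
In the other direction, Poirier and Salo \cite{PS} obtain periodic points in all
dimensions from a strengthening of strong irreducibility, and Salo \cite{Salo}
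relates the density of periodic points to the residual finiteness of
automorphism groups. Our examples are not claimed to be strongly irreducible,
and the corresponding question for strongly irreducible subshifts of finite type
is not settled here.

Auxiliary lines that make room for gluing appear in \cite{BPS,PavSch}. The
opposition between straight cuts and pinwheels is familiar from dissections of
rectangles. Our sampling tile sets are self-similar, in the tradition of
Robinson \cite{Robinson}, Mozes \cite{Mozes}, Ollinger \cite{Ollinger} and
Durand, Romashchenko and Shen \cite{DRS}, and the way they carry information on
rows and columns comes from these works. We need more than a description of the
tilings of the plane, namely control of every valid strip up to its two edges.
For this reason we give a full construction.

\section{Definitions}\label{sec:def}

\subsection{Subshifts}

Let $e_1,\dots,e_d$ be the canonical basis of $\ZZ^d$. Elements of $\ZZ^d$ are
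called \emph{sites}. A \emph{box} is a product of $d$ intervals of $\ZZ$, finite
or not. A \emph{slice} of a box $B$ \emph{orthogonal to} $e_m$ is a nonempty set
of the form $\{v\in B: v_m=c\}$.

A \emph{subshift} over a finite alphabet $A$ is a closed, translation invariant
subset of $A^{\ZZ^d}$. It is \emph{of finite type} if it is defined by finitely
many forbidden patterns. Its \emph{language} is the set of finite patterns that
appear in its configurations.

A \emph{period} of a configuration $x$ is a nonzero $u\in\ZZ^d$ such that
$x(v+u)=x(v)$ for all $v$. The configuration is \emph{periodic} if it has $d$
linearly independent periods. Note that a period of $x$ is a period of every
configuration in the orbit closure of $x$.

A \emph{tile set} is a finite set with two binary relations, which say when two
tiles match horizontally and vertically. A \emph{tiling} of a subset of $\ZZ^2$
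assigns a tile to each of its sites so that adjacent tiles match. We do not ask
that it extend to the plane.

\subsection{Gluing}

\begin{definition}[\cite{BPS}]
A subshift $X$ is \emph{block gluing with gap $g$} if, for all $x,y\in X$ and
all finite boxes $B,B'$ at $\ell^\infty$-distance greater than $g$, some
configuration of $X$ agrees with $x$ on $B$ and with $y$ on $B'$.
\end{definition}

The following standard observation shows that the second item of
Theorem~\ref{thm:main} is best possible.

\begin{fact}\label{fact:one}
A nonempty block gluing subshift of finite type contains a configuration that
has a period.
\end{fact}
\begin{proof}
Suppose that the forbidden patterns fit in a cube of side $r$, and let $L=r+g$.
Glue larger and larger pieces of a configuration to their translates by $Le_1$.
By compactness we get $y\in X$ with $y(v+Le_1)=y(v)$ whenever $0\leq v_1<r$.
Repeating the restriction of $y$ to $\{0\leq v_1<L\}$ with period $Le_1$ creates
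no forbidden pattern.
\end{proof}

\section{Walls}\label{sec:walls}

From now on $d\geq3$. We first describe the geometry of our configurations.

\subsection{Skeletons}

Consider a map $\kappa:\ZZ^d\to\{0,1,\dots,d\}$, and call $\kappa(v)$ the
\emph{type} of $v$. A site of type $m\geq1$ is a \emph{wall site}, and should be
seen as a piece of a wall orthogonal to $e_m$. Sites of type $0$ will hold the
letters of $Z$.

\begin{definition}
A \emph{cut} of a box is a slice orthogonal to some $e_m$, all of whose sites
have type $m$. A cut of $\ZZ^d$ is a \emph{full wall}.

The map $\kappa$ is a \emph{skeleton} if every box that has at most two sites in
each direction, and that contains a wall site, has a cut.
\end{definition}

\begin{example}
Choose a hyperplane and give it the type of its normal direction. Do the same
inside each of the two remaining boxes, and continue as long as desired. Giving
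type $0$ to the sites that are left produces a skeleton.
\end{example}

\begin{example}\label{ex:herring}
Let $\kappa(v)=1$ if $v_1+v_2\equiv0,1\pmod 4$, and $\kappa(v)=2$ otherwise.
This herringbone pattern is a periodic skeleton without a full wall. When $d=3$
its walls are strips of width $2$, too narrow for an aperiodic tile set to have
any effect.
\end{example}

Let $v$ be a wall site of type $i$ and let $k\neq i$. The \emph{run} $R_k(v)$ is
the largest interval containing $v_k$ such that replacing $v_k$ by any of its
elements gives a site of type $i$. The next fact says that a wall can only stop
on a wall that covers its whole edge.

\begin{fact}\label{fact:runs}
Let $v$ be a wall site of type $i$ in a skeleton, and let $w=v\pm e_j$ with
$j\neq i$. Then:
\begin{enumerate}
\item $w$ has type $i$ or $j$;
\item $R_k(v)\subseteq R_k(w)$ for every $k\notin\{i,j\}$;
\item if $w$ has type $i$, then $R_k(v)=R_k(w)$ for every $k\neq i$.
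\end{enumerate}
\end{fact}
\begin{proof}
A cut of the box $\{v,w\}$ is either the whole box, and then $w$ has type $i$, or
a single site of type $j$, which must be $w$.

Let $k\notin\{i,j\}$, and suppose that $v+e_k$ has type $i$. Consider a cut of the
square $\{v,w,v+e_k,w+e_k\}$. It is not orthogonal to $e_k$, for it would contain
$v$ or $v+e_k$. If it is orthogonal to $e_j$, it is $\{w,w+e_k\}$. Otherwise it is
the whole square. In all cases $w$ and $w+e_k$ have the same type. Applying this
along the run of $v$ proves the second item. The third follows by exchanging $v$
and $w$, the case $k=j$ being obvious.
\end{proof}

\subsection{Pinwheels}

Fix two indices $1\leq i<j\leq d$. We attach to this pair the least index
$k=k(i,j)$ in $\{1,\dots,d\}\setminus\{i,j\}$, and the four directions
\[
\delta_0=e_i,\qquad \delta_1=e_j,\qquad \delta_2=-e_i,\qquad \delta_3=-e_j,
\]
whose indices are read modulo $4$. We say that the sites of type $j$ \emph{carry}
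$\delta_0$ and $\delta_2$, and that the sites of type $i$ \emph{carry} $\delta_1$
and $\delta_3$. Thus a site carries only directions that lie in its wall.

\begin{definition}
A \emph{pinwheel} for the pair $i<j$ consists of sites $w_n$ and integers
$\ell_n\geq1$, for $n\in\ZZ/4\ZZ$, such that $w_{n+1}=w_n+\ell_n\delta_n$ and
every site of the strip
\[
S_n=\{\,w_n+t\delta_n+ze_k \;:\; 0\leq t<\ell_n,\ z\in\ZZ\,\}
\]
carries $\delta_n$.
\end{definition}

The skeleton of Example~\ref{ex:herring} contains pinwheels. They are in fact the
only obstacle to the existence of large walls.

\begin{theorem}\label{thm:walls}
Let $\Omega$ be a closed, translation invariant set of skeletons, one of which has
a wall site. Then some skeleton in $\Omega$ has a full wall or a pinwheel.
\end{theorem}

\begin{proof}
For a wall site $u$, let $J(u)$ be the set of indices $a\neq\kappa(u)$ such that
$R_a(u)=\ZZ$. Choose a skeleton $\kappa\in\Omega$ and a wall site $v$ for which
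$J=J(v)$ has the largest possible cardinality. We work in $\kappa$, and call a
wall site $u$ \emph{long} if $J(u)\supseteq J$. The type of a long site is not in
$J$. Long sites have two properties.

\begin{itemize}
\item[(L1)] If $u$ is long and $a\notin J\cup\{\kappa(u)\}$, then $u\pm e_a$ is
long. This follows from Fact~\ref{fact:runs}.
\item[(L2)] There is $M$ such that $|R_a(u)|\leq M$ whenever $u$ is long and
$a\notin J\cup\{\kappa(u)\}$. Otherwise there are arbitrarily large runs of long
sites with the same type and the same direction $a$. Translate them so that they
extend far on both sides of the origin. A limit point is a skeleton of $\Omega$
in which $J(0)\supseteq J\cup\{a\}$, against the choice of $J$.
\end{itemize}

If $|J|=d-1$, the third item of Fact~\ref{fact:runs} shows that $v$ lies in a full
wall. Two cases remain.

\vskip 1mm
\emph{The case $|J|\leq d-3$ is impossible.}
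Choose $k\notin J\cup\{\kappa(v)\}$. By (L2), among the long sites of type
different from $k$ there is one, say $u$, with $|R_k(u)|$ maximal. Moving along
this run, we may assume that the $k$-th coordinate of $u$ is $\max R_k(u)$. Let
$i=\kappa(u)$ and choose $j\notin J\cup\{i,k\}$.

Define a staircase $u^0=u,u^1,u^2,\dots$ by $u^{n+1}=u^n+e_j$ if $u^n$ has type
$i$, and $u^{n+1}=u^n+e_i$ if $u^n$ has type $j$. By Fact~\ref{fact:runs} and
(L1), each $u^n$ is a long site of type $i$ or $j$, and
$R_k(u^n)\supseteq R_k(u)$. By maximality these runs are equal. Hence
$c^n=u^n+e_k$ does not have the type of $u^n$. It is therefore a long site of
type $k$.

The sites $c^n$ and $c^{n+1}$ are adjacent in direction $i$ or $j$ and both have
type $k$, so they have the same runs. It follows that $R_i(c^0)$ and $R_j(c^0)$
contain respectively the $i$-th and the $j$-th coordinate of every $c^n$. The sum
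of these two coordinates tends to infinity, which contradicts (L2).

\vskip 1mm
\emph{If $|J|=d-2$, there is a pinwheel.}
Let $i<j$ be the two indices outside $J$. Every long site has type $i$ or $j$, and
$k(i,j)\in J$. Start from $w_{n_0}=v$, where $n_0$ is such that $v$ carries
$\delta_{n_0}$. Given a long site $w_n$ that carries $\delta_n$, let $\ell_n\geq1$
be least such that $w_{n+1}=w_n+\ell_n\delta_n$ does not have the type of $w_n$.
By (L2) we have $\ell_n\leq M$. By (L1) all the sites visited are long, and so
$w_{n+1}$ carries $\delta_{n+1}$.

We claim that $\ell_{n+2}\leq\ell_n$ implies $\ell_{n+3}\leq\ell_{n+1}$. Indeed,
\[
w_{n+3}+\ell_{n+1}\delta_{n+3}=w_n+(\ell_n-\ell_{n+2})\delta_n ,
\]
and $0\leq\ell_n-\ell_{n+2}<\ell_n$. This site thus has the type of $w_n$, which
is not the type of $w_{n+3}$, and the claim follows.

As the $\ell_n$ are bounded, $\ell_{n+2}\leq\ell_n$ holds for some $n$, and then
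for all larger $n$. Hence $\ell_{n+2}=\ell_n$ for all large $n$, and
$w_{n+4}=w_n$. Since the sites visited are long and $k(i,j)\in J$, four
consecutive steps form a pinwheel.
\end{proof}

\section{Samplers}\label{sec:samplers}

The walls will be covered with the following tile sets.

\begin{theorem}\label{thm:sampler}
For every $p\geq4$ there is a tile set $T_p$, some of whose tiles are called
\emph{marked}, with the following properties.
\begin{enumerate}
\item $T_p$ tiles $\ZZ^2$, and no tiling of $\ZZ^2$ has a period.
\item Let $I$ be a finite interval and $s\in I$. In every tiling of $I\times\ZZ$
there is a residue class $C$ modulo a power of $p$ such that, for all $z\in C$,
the tile at $(s,z)$ is the only marked tile in the row $I\times\{z\}$.
\end{enumerate}
\end{theorem}

The proof is in the appendix. What matters in the second item is that $I$ is
arbitrary, that $s$ may be an endpoint of $I$, and that the tiling need not extend
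beyond the strip.

\begin{example}
The marks that $T_p$ is designed to draw are easy to describe. Write $t\geq0$ in
base $2$ and $z\geq0$ in base $p$, least significant digit first, and let $z_n$ be
the first digit of $z$ that is at least $2$. The site $(t,z)$ is marked when
$t_r\equiv z_r\pmod 2$ for $r=0,\dots,n$. The marks of row $z$ then form a residue
class modulo $2^{n+1}$, and every such class occurs periodically among the rows.
\end{example}

We use $T_p$ as follows. Each row stores one bit and moves it along the wall. At a
marked tile, the row forgets its bit and reads a new one from the wall that stops
there, if there is one. The theorem says that every such wall is heard, on some
rows, as far away as we wish. On the other hand a row never reads two bits at the
same place, so that no conflict can arise.

\section{The subshift $X$}\label{sec:X}

Let $Z$ be given by an alphabet $A$ and a finite set $\mathcal F$ of forbidden
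patterns. We may assume that the supports of these patterns are cubes. Fix the
pairwise coprime integers
\[
(p_0,p_1,p_2,p_3)=(4,5,7,9).
\]

\subsection{The rules}

A letter of $X$ is either a letter of $A$, in which case its type is $0$, or a
\emph{wall letter}. A wall letter consists of a type $m\in\{1,\dots,d\}$ and of
the following data:
\begin{itemize}
\item for each pair $a<b$ of indices different from $m$, a tile of $T_4$, called
the $(a,b)$-tile;
\item for each pair $i<j$ and each $n\in\ZZ/4\ZZ$ such that the sites of type $m$
carry $\delta_n$, a tile $\tau_n\in T_{p_n}$ and a bit $b_n\in\ZZ/2\ZZ$.
\end{itemize}
The pair $i<j$ is omitted from the notation $\delta_n,\tau_n,b_n$. Different pairs
do not interact.

The subshift $X$ is defined by the following rules.
\begin{itemize}
\item[(X1)] No pattern of $\mathcal F$ appears.
\item[(X2)] The types form a skeleton.
\item[(X3)] Suppose that $u$ and $u+e_c$ both have type $m\geq1$, with $c\neq m$.
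Their $(a,b)$-tiles match horizontally if $c=a$, match vertically if $c=b$, and
are equal otherwise.
\end{itemize}
The remaining rules hold for every pair $i<j$, with $k=k(i,j)$, for every
$n\in\ZZ/4\ZZ$, and for every site $u$ that carries $\delta_n$. We put
$\varepsilon_0=1$ and $\varepsilon_1=\varepsilon_2=\varepsilon_3=0$.
\begin{itemize}
\item[(X4)] If $u+\delta_n$ carries $\delta_n$, then $\tau_n(u+\delta_n)$ matches
$\tau_n(u)$ as its right neighbour. If $u+e_k$ carries $\delta_n$, then
$\tau_n(u+e_k)$ matches $\tau_n(u)$ as its upper neighbour.
\item[(X5)] If $\tau_n(u)$ is not marked and $u-\delta_n$ carries $\delta_n$, then
$b_n(u)=b_n(u-\delta_n)$.
\item[(X6)] If $\tau_n(u)$ is marked and $u-\delta_{n-1}$ carries $\delta_{n-1}$,
then
\[ b_n(u)=b_{n-1}(u-\delta_{n-1})+\varepsilon_n. \]
\end{itemize}

All these rules are local, so $X$ is of finite type, and it can be computed from
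$A$ and $\mathcal F$. The configurations of $X$ without wall sites are exactly
those of $Z$.

\subsection{Gluing}

A pattern on a box is \emph{valid} if it satisfies every instance of the rules
whose sites all lie in the box.

\begin{proposition}\label{prop:glue}
Let $H=\{v\in B:v_m=c\}$ be a slice of a box $B$. Let $B^-$ and $B^+$ be the parts
of $B$ where $v_m<c$ and $v_m>c$; they may be empty. Any two valid patterns on
$B^-$ and $B^+$ extend to a valid pattern on $B$.
\end{proposition}

\begin{proof}
We give type $m$ to every site of $H$. The $(a,b)$-tiles of $H$ are copied from a
tiling of $\ZZ^2$ by $T_4$, using the coordinates $(v_a,v_b)$. If the sites of $H$
carry $\delta_n$, then $\delta_n$ and $e_k$ are parallel to $H$, and we copy the
tiles $\tau_n$ in each plane with these two directions from a tiling of $\ZZ^2$ by
$T_{p_n}$.

It remains to choose the bits $b_n$ on $H$. Here $\delta_{n-1}=\pm e_m$, so that
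$u-\delta_{n-1}\notin H$ when $u\in H$. If $\tau_n(u)$ is marked, we define
$b_n(u)$ by (X6) when $u-\delta_{n-1}$ is in $B$ and carries $\delta_{n-1}$, and
we put $b_n(u)=0$ otherwise. If $\tau_n(u)$ is not marked, we copy the bit of the
first marked site among the sites $u-\delta_n,u-2\delta_n,\dots$ of $H$, and we
put $b_n(u)=0$ if there is none.

We now check the rules. Each instance involves a box of sites. If this box misses
$H$, it lies in $B^-$ or in $B^+$ and there is nothing to prove. If it meets $H$,
it contains a wall letter and has a cut, which settles (X1) and (X2).

Rules (X3), (X4) and (X5) relate two sites of the same type that are adjacent in a
direction other than this type. If one of them is in $H$, so is the other, and
these rules hold by construction.

Rule (X6) holds by construction when $u\in H$. If $u\notin H$ and
$u-\delta_{n-1}\in H$, then $\delta_{n-1}=\pm e_m$. A site of type $m$ does not
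carry this direction, so the rule does not apply.
\end{proof}

\begin{corollary}\label{cor:glue}
The subshift $X$ is nonempty, is block gluing with gap $1$, and has a recursive
language.
\end{corollary}
\begin{proof}
By the proposition there is a valid pattern on a single site, and a valid pattern
on a finite box can be enlarged by one slice on any of its faces. Doing so on each
face in turn, we see that it extends to a configuration of $X$. Thus $X$ is
nonempty, and a pattern on a finite box is in its language if and only if it is
valid.

Two finite boxes at distance greater than $1$ lie strictly on opposite sides of
some hyperplane $v_m=c$. To glue $x$ and $y$, apply the proposition to $B=\ZZ^d$
and to the restrictions of $x$ and $y$ to the two half-spaces.
\end{proof}

\section{Periodic points}\label{sec:per}

\begin{proposition}\label{prop:nopin}
The skeleton of a configuration of $X$ has no pinwheel.
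\end{proposition}
\begin{proof}
Suppose that there is one. By (X4), the map
$(t,z)\mapsto\tau_n(w_n+t\delta_n+ze_k)$ is a tiling of
$\{0,\dots,\ell_n-1\}\times\ZZ$ by $T_{p_n}$. Theorem~\ref{thm:sampler} gives a
residue class $C_n$ modulo a power of $p_n$ such that, in each row $z\in C_n$, the
tile at $t=0$ is the only marked one. By the Chinese remainder theorem, some $z$
belongs to all four classes.

By (X5), the bit $b_n$ has a constant value $c_n$ on row $z$ of the strip $S_n$.
Let $u=w_n+ze_k$ be the first site of this row. The tile $\tau_n(u)$ is marked, and
$u-\delta_{n-1}$ is the last site of row $z$ of $S_{n-1}$. So (X6) gives
$c_n=c_{n-1}+\varepsilon_n$. Summing over $n\in\ZZ/4\ZZ$, we obtain $0=1$ in
$\ZZ/2\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first item is Corollary~\ref{cor:glue}. For the second, let
$x\in X\setminus Z$, so that $x$ has a wall site. Apply Theorem~\ref{thm:walls} to
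the skeletons of the configurations in the orbit closure of $x$. By
Proposition~\ref{prop:nopin}, one of these configurations, say $y$, has a full
wall $H$. Let $m$ be its type.

Suppose that $x$ has two independent periods. Some nonzero integer combination $u$
of them satisfies $u_m=0$. It is a period of $y$, and it preserves $H$. Choose
$a<b$, both different from $m$, with $(u_a,u_b)\neq(0,0)$. By (X3), the
$(a,b)$-tile at $v\in H$ depends only on $(v_a,v_b)$, and these tiles form a tiling
of $\ZZ^2$ by $T_4$. This tiling has the period $(u_a,u_b)$, which contradicts
Theorem~\ref{thm:sampler}.
\end{proof}

\begin{corollary}
For every $d\geq3$ there is a nonempty block gluing $d$-dimensional subshift of
finite type without periodic points. There is also one that is infinite and has
exactly one periodic point.
\end{corollary}
\begin{proof}
Take for $Z$ the empty subshift, or a subshift with a single configuration. The
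subshift $X$ is infinite because it contains a configuration that is not periodic.
\end{proof}

More generally, $X$ and $Z$ have the same periodic points. Whatever can be said of
the periodic points of a subshift of finite type, such as their number for each
lattice of periods, is thus realized by a block gluing one.

\begin{corollary}
Let $d\geq3$. No algorithm decides whether a $d$-dimensional subshift of finite
type has a periodic point, even if the subshift is promised to be nonempty and
block gluing with gap $1$.
\end{corollary}
\begin{proof}
Gurevich and Koryakov \cite{GK} proved that it is undecidable whether a tile set
admits a periodic tiling of $\ZZ^2$. Given a tile set, let $Z$ consist of its
tilings, extended so as to be constant along $e_3,\dots,e_d$. The subshift $X$ of
Theorem~\ref{thm:main} has a periodic point if and only if the tile set has a
periodic tiling.
\end{proof}

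\section*{Conclusion}

In the plane, a finite presentation and the block gluing property together give
enough finite models to recover the language of a subshift. From dimension three
on, block gluing gives no information about finite models: it can be added to any
finite presentation without changing them.

The proof shows where the threshold comes from. Local rules on the types alone
force walls that are infinite in $d-2$ directions. For $d\geq4$ such a wall
contains a plane, and rules (X1)--(X3) already suffice to exclude new periodic
points. For $d=3$ it may be a narrow strip, and its one infinite direction is used
to test pinwheels of all sizes at once. For $d=2$ no direction is left.

\section*{Open Questions}

Our construction glues along hyperplanes, and uses the fact that a new wall is
infinite. It says nothing about replacing a bounded region inside a configuration.
Does every strongly irreducible subshift of finite type of dimension $d\geq3$ have
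a periodic point? The same can be asked for the intermediate properties considered
in \cite{BPS}, namely corner gluing and uniform filling.

Strongly irreducible subshifts of finite type have a recursive language in every
dimension \cite{HM}. So do block gluing ones in dimension two, by the density of
periodic points. We have shown that this last argument is not available in higher
dimension, yet the languages of our examples are recursive. Is the language of a
block gluing subshift of finite type always recursive?

\appendix
\section{Appendix: proof of Theorem~\ref{thm:sampler}}

Fix $p\geq4$. The tiles of $T_p$ group into blocks of width $2$ and height $p$, and
each block behaves like a tile of $T_p$. Each tile also records the marks of its
two horizontal neighbours. This margin is what gives control on the edges of a
strip.

\subsection{Symbols}

A \emph{symbol} is a tuple $D=(a,b;\ m_{-1},m_0,m_1;\ \alpha,\beta,\gamma)$ made of:
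\begin{itemize}
\item a \emph{position} $(a,b)\in\{0,1\}\times\{0,\dots,p-1\}$;
\item three \emph{marks} $m_r\in\{0,1\}$;
\item three \emph{instructions}: $\alpha\in\{\free,\eq,\child\}$, and $\beta,\gamma$
in $\{\free,\eq,\comp\}$.
\end{itemize}
We require that
\begin{equation}\label{eq:base}
\text{if } b\geq2, \text{ then } m_r=1 \text{ exactly when } a+r\equiv b\pmod2.
\end{equation}
We write $a(D)$, $m_r(D)$, $\alpha(D)$, and so on, for the components of $D$.

A symbol $D'$ is \emph{compatible to the right} of $D$ if its position is
$(1-a(D),b(D))$, $m_{-1}(D')=m_0(D)$ and $m_0(D')=m_1(D)$. It is \emph{compatible
above} $D$ if its position is $(a(D),\,b(D)+1\bmod p)$.

For a symbol $E$ and a position $(a,b)$ we define a symbol $E[a,b]$. Its position
is $(a,b)$ and its marks are
\begin{equation}\label{eq:marks}
m_r=\begin{cases}
0 & \text{if } a+r\not\equiv b\pmod2,\\
1 & \text{if } a+r\equiv b\pmod2 \text{ and } b\geq2,\\
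m_{\lfloor(a+r)/2\rfloor}(E) & \text{if } a+r\equiv b\pmod2 \text{ and } b\leq1.
\end{cases}
\end{equation}
Its instructions are given by the table
\[
\begin{array}{l|ccc}
(a,b) & \alpha & \beta & \gamma\\ \hline
(0,0) & \alpha(E) & \eq & \eq\\
(1,0) & \alpha^* & \beta(E) & \eq\\
(0,1) & \free & \eq & \eq\\
(1,1) & \eq & \beta^* & \eq\\
2\leq b\leq p-2 & \free & \free & \eq\\
(0,p-1) & \free & \free & \gamma(E)\\
(1,p-1) & \free & \free & \gamma^*
\end{array}
\]
where
\begin{itemize}
\item $\alpha^*=\child$ if $E$ has position $(1,1)$, and $\alpha^*=\free$ otherwise;
\item $\beta^*=\eq$ if $a(E)=0$, and $\beta^*=\comp$ otherwise;
\item $\gamma^*=\eq$ if $b(E)<p-1$, and $\gamma^*=\comp$ otherwise.
\end{itemize}
The symbols $E[a,b]$ are the \emph{children} of $E$.

\subsection{Tiles}

A tile of $T_p$ is a quadruple of symbols $(D,E,H,V)$. One should think of $D$ as
the symbol of the tile, of $E$ as the symbol of its block, and of $H$ and $V$ as a
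horizontal and a vertical wire. The quadruple must satisfy:
\begin{itemize}
\item[(T1)] $D$ is a child of $E$.
\item[(T2)] If $D$ has position $(1,1)$, then $E$ is a child of $H$.
\item[(T3)] If $\alpha(D)=\eq$, then $V=H$. If $\alpha(D)=\child$, then $V$ is a
child of $H$.
\end{itemize}
A tile $(D,E,H,V)$ matches its right or upper neighbour $(D_1,E_1,H_1,V_1)$ when
the following hold, compatibility being understood in the corresponding direction.
\begin{itemize}
\item[(T4)] $D_1$ is compatible with $D$.
\item[(T5)] $E_1=E$ if the neighbour is in the same block, that is, if $a(D)=0$ for
a right neighbour, or $b(D)<p-1$ for an upper one. Otherwise $E_1$ is compatible
with $E$.
\item[(T6)] For a right neighbour, $H_1$ is equal to $H$ or compatible with $H$
when $\beta(D)$ is $\eq$ or $\comp$ respectively. For an upper neighbour, the same
holds for $V_1$, $V$ and $\gamma(D)$.
\end{itemize}
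The tile is \emph{marked} if $m_0(D)=1$.

\subsection{Self-similarity}

Consider a tiling of $I\times\ZZ$, where $I$ is a nonempty interval. By (T4), after
a translation, the position at $(t,z)$ is $(t\bmod2,\ z\bmod p)$. The \emph{block}
$(n,z)$ is the set $\{2n,2n+1\}\times\{pz,\dots,pz+p-1\}$. Let $I'$ be the interval
of all $n$ such that $\{2n,2n+1\}\subseteq I$.

\begin{fact}\label{fact:derived}
The blocks $(n,z)$ with $n\in I'$ define a tiling of $I'\times\ZZ$ by $T_p$, called
the \emph{derived} tiling. The first component of the derived tile at $(n,z)$ is
the common value of $E$ on the block $(n,z)$.
\end{fact}
\begin{proof}
By (T5), $E$ is constant on a block, and by (T1) the instructions in the block are
those of the table. So $H$ is constant on row $0$ and on row $1$ of the block, and
$V$ is constant on each of its two columns. By (T3) at position $(1,1)$, the values
on row $1$ and on column $1$ are equal. We define the derived tile
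$(D',E',H',V')$ as follows: $D'$ is the value of $E$, $E'$ is the value on row $1$
and column $1$, $H'$ is the value on row $0$, and $V'$ is the value on column $0$.
Each rule for the derived tiles is then a rule of the original tiling:
\begin{center}
\begin{tabular}{c|l}
Derived rule & Original rule\\ \hline
(T1) & (T2) at position $(1,1)$\\
(T2) & (T3) at position $(1,0)$\\
(T3) & (T3) at position $(0,0)$\\
(T4) & (T5) between adjacent blocks\\
(T5) & (T6) to the right of $(1,1)$ and above $(1,p-1)$\\
(T6) & (T6) to the right of $(1,0)$ and above $(0,p-1)$
\end{tabular}
\end{center}
\end{proof}

\begin{proof}[Proof of the first item of Theorem~\ref{thm:sampler}]
The construction can be reversed. Take a tiling of a finite rectangle, and replace
each tile $(D',E',H',V')$ by the block whose tile at position $(a,b)$ is
$(D'[a,b],D',H,V)$. Here $H=H'$ if $b=0$ and $H=E'$ otherwise, while $V=V'$ if
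$a=0$ and $V=E'$ otherwise.

Rule (T1) is clear. Rule (T4) follows from \eqref{eq:marks} and from the
compatibility of the symbols $D'$. The instances listed in the last table hold
because we started from a tiling. Every other instance is either empty or an
equality inside a block that holds by definition. We thus obtain a tiling of a
rectangle twice as wide and $p$ times as high. For any symbol $E$, the quadruple
$(E[0,2],E,E,E)$ is a tile, so we can start from a single site. By compactness,
$T_p$ tiles $\ZZ^2$.

A period of a tiling of $\ZZ^2$ preserves positions. It therefore has the form
$(2u,pv)$, and $(u,v)$ is a period of the derived tiling. This cannot be repeated
forever with a nonzero vector, so there is no period.
\end{proof}

\subsection{Marks in a strip}

For a nonempty finite interval $I$, let $I^+$ be $I$ with one more element on each
side. A family of symbols $D_{t,z}$ on $I\times\ZZ$ in which adjacent symbols are
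compatible defines a \emph{mark function} $m$ on $I^+\times\ZZ$, by
\[ m(t+r,z)=m_r(D_{t,z}),\qquad t\in I,\ r\in\{-1,0,1\}. \]
Compatibility ensures that this is well defined. The mark function of a tiling is
that of its first components.

\begin{proof}[Proof of the second item of Theorem~\ref{thm:sampler}]
We prove a stronger statement by induction on $|I|$: for every tiling of
$I\times\ZZ$ and every $s\in I^+$, there is a residue class $C$ modulo a power of
$p$ such that, for $z\in C$ and $t\in I^+$, we have $m(t,z)=1$ exactly when $t=s$.

The statement is invariant under translation, so we normalize the positions as
above. By (T5), each block that meets the strip has a well-defined symbol $E$, even
if it is not contained in the strip, and the symbols of adjacent blocks are
compatible. Let $\widehat m$ be their mark function. Its domain contains
$W\times\ZZ$, where $W=\{\lfloor t/2\rfloor: t\in I^+\}$. By (T1) and
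\eqref{eq:marks}, for $t\in I^+$ and $b\in\{0,1\}$,
\begin{equation}\label{eq:rec}
m(t,pz+b)=\begin{cases}
\widehat m(\lfloor t/2\rfloor,z) & \text{if } t\equiv b\pmod2,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

We first find a residue class $C'$ modulo a power of $p$ such that, for $z\in C'$
and $n\in W$, we have $\widehat m(n,z)=1$ exactly when $n=\lfloor s/2\rfloor$.
Write $I=[t_0,t_1]$. Then
\[
I'=\bigl[\lceil t_0/2\rceil,\ \lfloor(t_1+1)/2\rfloor-1\bigr],\qquad
W=\bigl[\lceil t_0/2\rceil-1,\ \lfloor(t_1+1)/2\rfloor\bigr].
\]
If $I'$ is nonempty, then $W=(I')^+$, and $\widehat m$ agrees on $W\times\ZZ$ with
the mark function of the derived tiling. Since $|I'|<|I|$, the induction hypothesis
gives $C'$.

If $I'$ is empty, then $W$ has at most two elements, and they are consecutive. The
component $b(E)$ increases by one modulo $p$ from each row of blocks to the next.
By \eqref{eq:base}, in the rows where $b(E)=2$ the function $\widehat m$ marks
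exactly the columns of one parity, and in those where $b(E)=3$ it marks exactly the
others. One of these two residue classes modulo $p$ is a suitable $C'$.

Finally let $C=\{pz+(s\bmod2): z\in C'\}$. By \eqref{eq:rec}, a column $t\in I^+$ is
marked in a row of $C$ exactly when $t\equiv s\pmod2$ and
$\lfloor t/2\rfloor=\lfloor s/2\rfloor$, that is, when $t=s$.
\end{proof}

\end{document}
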